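\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bp}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\Law}{\operatorname{Law}}
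\newcommand{\diampar}[1]{\medskip\noindent$\diamond$ \textit{#1.}}

\begin{document}

\title[Sharp rates in the vanishing Mach number limit]{Sharp Rates and the Burgers Regime in the\\ Vanishing Mach Number Limit of\\ Stochastic Compressible Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R60, 76N06, 37L40, 35B25}
\keywords{Stochastic compressible Navier-Stokes equations, low Mach number, invariant measures, acoustic system, Burgers equation}

\begin{abstract}
We consider the one-dimensional stochastic Navier-Stokes equations with pressure $\rho^\gamma$, Mach number $\eps$, and noise of amplitude $\eps^\beta$. For all $\gamma\ge1$, $\beta\ge0$, and small $\eps$, we prove that there is exactly one invariant measure. In the fluctuation variables, its Wasserstein distance to the invariant measure of the linear acoustic system has the exact order $\eps^{2\beta-1}$ for every nonzero noise. The same optimal rate holds for solutions, uniformly in time. Thus the acoustic approximation converges if and only if $\beta>\frac12$. A stochastic Burgers equation approximates the fluctuations with error $O(\eps^\beta)$ for every $\beta>0$, and describes the rescaled limit when $\beta=0$.
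\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with the small Mach number behavior of the system
\begin{equation}\tag{NS}\label{NS}
\begin{cases}
\dd\rho+(\rho u)_x\dd t=0,\\[1mm]
\dd(\rho u)+\big(\rho u^2+\frac1{\eps^2}\rho^\gamma\big)_x\dd t=u_{xx}\dd t+\eps^\beta\rho\sigma\dd W,
\end{cases}
\end{equation}
for $x\in(0,1)$, with $u(t,0)=u(t,1)=0$ and $\int_0^1\rho\dd x=1$. Here $\gamma\ge1$, $\beta\ge0$, and $\eps\in(0,1]$ is the Mach number. Writing
\[
\rho=1+\eps^2\bp,\qquad u=\eps\bu,
\]
one obtains the \emph{fluctuation system}
\begin{equation}\tag{FS}\label{FS}
\begin{cases}
\dd\bp+\big(\eps\bp_x\bu+\frac1\eps(1+\eps^2\bp)\bu_x\big)\dd t=0,\\[1mm]
\dd\bu+\big(\eps\bu\bu_x+\frac\gamma\eps(1+\eps^2\bp)^{\gamma-2}\bp_x\big)\dd t
=\dfrac{\bu_{xx}}{1+\eps^2\bp}\dd t+\eps^{\beta-1}\sigma\dd W.
\end{cases}
\end{equation}
Its linearization is the \emph{acoustic system}
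\begin{equation}\tag{AS}\label{AS}
\begin{cases}
\dd r+\frac1\eps v_x\dd t=0,\\[1mm]
\dd v+\frac\gamma\eps r_x\dd t=v_{xx}\dd t+\eps^{\beta-1}\sigma\dd W,
\end{cases}
\end{equation}
with $v(t,0)=v(t,1)=0$ and $\int_0^1r\dd x=0$. Our aim is to determine exactly how far \eqref{FS} is from \eqref{AS}, and to find the equation that replaces \eqref{AS} when this distance does not vanish.

\subsection{Invariant measures for compressible flows}
Coti Zelati, Glatt-Holtz, and Trivisa \cite{CGT} constructed an invariant measure for \eqref{NS} when $\gamma=1$. They left the case $\gamma>1$ open and conjectured uniqueness. Donatelli, Pescatore, and Spirito \cite{DPS} recently proved existence for all $\gamma\ge1$ in a model with capillarity and damping. In three dimensions, stationary solutions were constructed in \cite{BFHM}. For \eqref{NS} itself, we know of no earlier existence result with $\gamma>1$, and of no uniqueness result.

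\subsection{The low Mach number limit}
For the incompressible limit we refer to \cite{KM,LM} in the deterministic case and to \cite{BFH} in the stochastic case. The closest work to ours is that of Chen, Coti Zelati, and Yeung \cite{CCY}, whose setting we adopt. They assume that $\beta>\frac12$ and that the initial energy $\cE_0$ (see \eqref{energy}) satisfies
\begin{equation}\label{CCYhyp}
\ex[\cE_0^p]\lesssim p!\,C^p\eps^{\alpha p}\qquad\text{for all $p\ge1$ and some $\alpha>1$}.
\end{equation}
On bounded time intervals, they bound the mean square $L^2$ distance between the solutions of \eqref{FS} and \eqref{AS} by an initial error plus $O(\eps^{\alpha-1}+\eps^{2\beta-1})$ \cite[Theorem 1.1]{CCY}. For $\gamma=1$, they deduce that the invariant measures are at distance $O(\eps^{\beta-1/2})$ \cite[Theorem 1.2]{CCY}.\footnote{The exponent $2\beta-1$ appears at the end of the proof of that theorem. It is taken there from the bound on the \emph{squared} error, which gives the exponent $\beta-\frac12$ of the statement.}

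The role of the Burgers equation in weakly nonlinear acoustics is classical. See Majda--Rosales \cite{MR}, the filtering method of Schochet \cite{Sch}, and, for deterministic periodic viscous flows, Masmoudi \cite{Mas} and Danchin \cite{Dan}. Resonant averaging of stationary measures was developed for other stochastic equations in \cite{KuM,HK}. The ergodic theory of the viscous stochastic Burgers equation goes back to Sinai \cite{Sin}; see also \cite{BK}.

\subsection{Main results}
As in \cite{CCY}, $\sigma\dd W=\sum_k\sigma_k\dd W^k$, where the $W^k$ are independent Wiener processes on a filtered probability space and
\[
\sigma_k\in H^2(0,1)\cap H^1_0(0,1),\qquad \sum_k\|(\sigma_k)_{xx}\|_{L^2}^2<\infty .
\]
No nondegeneracy is assumed. The phase space of \eqref{NS} is
\[
\X=\Big\{(\rho,u)\in H^1\times H^1_0:\ \rho>0,\ \int_0^1\rho\dd x=1\Big\},
\]
and that of \eqref{FS} is its image under the change of variables. Initial data are $\mathcal F_0$-measurable; for \eqref{AS} they lie in $H^1\times H^1_0$. The energy is
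\begin{equation}\label{energy}
\cE(\rho,u)=\int_0^1\Big(\frac12\rho u^2+H(\rho)+\frac12\frac{\rho_xu}{\rho}+\frac14\frac{\rho_x^2}{\rho^3}\Big)\dd x,
\end{equation}
where $H''(\rho)=\gamma\eps^{-2}\rho^{\gamma-2}$ and $H(1)=H'(1)=0$. Its initial value is $\cE_0$. We write $\|\cdot\|$ for $L^2$ norms and $\cW$ for the Wasserstein distance with cost $\|\cdot\|$.

Our first result concerns solutions.

\begin{theorem}\label{thm1}
Let $\gamma\ge1$ and $\beta\ge0$. There are $\eps_0,\eta,C>0$, depending only on $\gamma$ and $\sigma$, such that the following hold.
\begin{enumerate}
\item[\rm(i)] For $\eps\le\eps_0$ and arbitrary initial data, the solutions of \eqref{FS} and \eqref{AS} satisfy
\begin{align*}
&\sup_{s\ge0}\ex\Big[\sup_{s\le t\le s+1}\|(\bp-r,\bu-v)(t)\|^2\Big]\\
&\qquad\le C\Big(\ex\|(\bp-r,\bu-v)(0)\|^2+\eps^{-2}\,\ex\big[\cE_0^2\,\e^{\eta\sqrt{1+\cE_0}}\big]+\eps^{4\beta-2}\Big).
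\end{align*}
\item[\rm(ii)] Let $\sigma\ne0$, and let both solutions start from zero. For every $T>0$ there are $\eps_T,C_T>0$ such that
\[
\sup_{0\le t\le T}\ex\|(\bp-r,\bu-v)(t)\|\ge C_T^{-1}\eps^{2\beta-1}\qquad\text{for all }\eps\le\eps_T.
\]
\end{enumerate}
\end{theorem}

The second result concerns invariant measures. System \eqref{AS} has a unique one, denoted by $\omega_\eps$.

\begin{theorem}\label{thm2}
Let $\gamma\ge1$ and $\beta\ge0$. There are $\eps_0,C>0$, depending only on $\gamma$ and $\sigma$, such that \eqref{FS} has exactly one invariant probability measure $\bar\mu_\eps$ for each $\eps\le\eps_0$. If $\sigma\ne0$, then
\[
C^{-1}\eps^{2\beta-1}\le\cW(\bar\mu_\eps,\omega_\eps)\le C\eps^{2\beta-1}.
\]
\end{theorem}

To go below $\beta=\frac12$, we extend densities evenly, and velocities and $\sigma_k$ oddly, to $\T=\mathbb R/2\mathbb Z$. The single function $\bu+\sqrt\gamma\,\bp$ on $\T$ then determines $(\bp,\bu)$. We compare it with the solution of
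\begin{equation}\tag{B}\label{B}
\dd\bar A+\Big(\frac{\sqrt\gamma}{\eps}+\frac{\gamma+1}4\,\eps\bar A\Big)\bar A_x\dd t=\frac12\bar A_{xx}\dd t+\eps^{\beta-1}\sigma\dd W .
\end{equation}
For $\beta=0$ we also need the equation
\begin{equation}\tag{B$_0$}\label{B0}
\dd A+\frac{\gamma+1}4AA_x\dd t=\frac12A_{xx}\dd t+\dd\zeta,\qquad
\zeta(t,x)=\sum_{n\ne0}\sqrt{s_n}\,\mathsf w_n(t)\e^{i\pi nx}.
\end{equation}
Here
\[
s_n=\sum_k|(\sigma_k)_n|^2,\qquad f_n=\frac12\int_\T f\e^{-i\pi nx}\dd x,
\]
the $\mathsf w_n$, $n\ge1$, are independent complex Wiener processes with $\ex|\mathsf w_n(t)|^2=t$, and $\mathsf w_{-n}=\overline{\mathsf w_n}$. On the zero-mean subspace of $L^2(\T)$, equations \eqref{B} and \eqref{B0} have unique invariant probability measures $\bar\nu_\eps$ and $\nu$.

\begin{theorem}\label{thm3}
Let $\gamma\ge1$.
\begin{enumerate}
\item[\rm(i)] Let $\beta>0$. There are $\eps_0,C>0$, depending only on $\gamma,\sigma,\beta$, such that
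\[
\cW\big(\Law_{\bar\mu_\eps}(\bu+\sqrt\gamma\,\bp),\,\bar\nu_\eps\big)\le C\eps^\beta\qquad\text{for }\eps\le\eps_0 .
\]
Moreover, the solutions of \eqref{FS} and \eqref{B} that start from zero satisfy
\[
\sup_{s\ge0}\ex\int_s^{s+1}\|\bu+\sqrt\gamma\,\bp-\bar A\|^2\dd t\le C\eps^{2\beta}.
\]
\item[\rm(ii)] Let $\beta=0$. Then $\cW\big(\Law_{\bar\mu_\eps}(\eps\bu+\eps\sqrt\gamma\,\bp),\,\nu\big)\to0$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item[(i)] Under \eqref{CCYhyp}, the last two terms in Theorem \ref{thm1}(i) are $O(\eps^{2\alpha-2}+\eps^{4\beta-2})$. Both exponents of \cite{CCY} are doubled, and the constant no longer depends on time.
\item[(ii)] The condition $\beta>\frac12$ of \cite{CCY} is necessary, for every nonzero $\sigma$ and already for fluids initially at rest. The fluctuations have size $\eps^{\beta-1}$, so the relative error of \eqref{AS} has order $\eps^\beta$. At $\beta=0$ it does not vanish.
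\item[(iii)] Theorem \ref{thm2} answers the two questions of \cite{CGT} at small Mach number, without any restriction on the size of $\sigma$. We do not treat $\eps$ of order one. We obtain no mixing rate, and no rate in Theorem \ref{thm3}(ii).
\end{enumerate}
\end{remark}

\subsection{Main ideas of the proofs}\leavevmode

\diampar{Moments that are uniform in time}
For $\gamma>1$ the dissipation degenerates near the vacuum, but it still dominates $\min\{\cE,\eps^{-2}\}$. At small Mach number this exceeds the energy input. A time-dependent Lyapunov function, in the spirit of subgeometric drift conditions \cite{DFG}, then gives bounds for all times.

\diampar{Conservative variables}
In terms of density and momentum the continuity equation is linear. The nonlinearity becomes a quadratic source in the momentum equation, which leads to the optimal upper bound.

\diampar{A third-moment obstruction}
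The Gaussian statistics of \eqref{AS} violate the balance law for the interaction of the modes $j,j,-2j$ when $j$ is a most strongly forced mode. This gives the lower bounds.

\diampar{Uniqueness by averaging}
Two distinct invariant measures would yield a stationary pair of solutions whose distance has zero logarithmic growth. As $\eps\to0$, their normalized difference solves a Fokker--Planck equation, which strictly contracts the $L^1$ norm. This is the mechanism behind uniqueness for the Burgers equation.

\subsection{Organization and notation}
Section \ref{sec2} contains the energy estimates, and Section \ref{sec3} the linear theory. Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections \ref{sec4}, \ref{sec5}, and \ref{sec6}.

We set
\[
\delta=\eps^\beta\in(0,1],\qquad c=\sqrt\gamma,\qquad\lambda=\frac{\gamma+1}8,\qquad Rf(x)=f(-x),
\]
and we use the normalized measure on $\T$. The working variables are
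\[
q=\frac{\rho-1}\eps,\qquad m=\rho u,\qquad a=u+cq,\qquad z=m+cq,\qquad b=\eps(v+cr).
\]
The functions $a,z,b$ have zero mean, and
\begin{equation}\label{normid}
\|a-b\|^2=\eps^2\big(\gamma\|\bp-r\|^2+\|\bu-v\|^2\big).
\end{equation}
Norms of sequences such as $\sigma$ are square-summed over $k$. Constants never depend on $\eps$ or $\delta$. The symbol $\Theta$ stands for a quantity $C\e^{C\sqrt{1+\cE}}$, with the exponent depending only on $\gamma$; like $C$, it may change from line to line. The letter $M$ denotes continuous local martingales. Expectations are taken after the usual localization.

\section{Energy Estimates for the Navier-Stokes Equations}\label{sec2}

\subsection{The energy and its dissipation}
We take from \cite[Proposition 2.1]{CCY} that, for data in $\X$, system \eqref{NS} has a unique global adapted solution with values in $\X$, and that almost surely
\[
\rho\in C([0,\infty)\times[0,1])\cap L^\infty_{\rm loc}(0,\infty;H^1),\qquad
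u\in C([0,\infty);H^1_0)\cap L^2_{\rm loc}(0,\infty;H^2).
\]
For fixed $\eps$, the value of $\beta$ plays no role in this statement. The Markov semigroup is denoted by $\mathcal P_t$.

With $w=u+\rho_x/\rho^2$, we have $\cE=\int_0^1(\frac14\rho u^2+\frac14\rho w^2+H)\dd x$, and $w$ obeys the velocity equation without its viscous term. This gives the energy balance (see \cite[Section 2]{CGT} and \cite[Section 2.2]{CCY})
\begin{equation}\label{balance}
\dd\cE+\cK\dd t=\frac{\delta^2}2\sum_k\int_0^1\rho\sigma_k^2\dd x\dd t+\sum_k\cM_k\dd W^k,
\end{equation}
where
\[
\cK=\frac12\|u_x\|^2+\frac{\gamma}{2\eps^2}\int_0^1\rho^{\gamma-3}\rho_x^2\dd x,\qquad
\cM_k=\delta\int_0^1\Big(\rho u+\frac{\rho_x}{2\rho}\Big)\sigma_k\dd x .
\]
We write $\cM^2=\sum_k\cM_k^2$.

\begin{lemma}\label{static}
The following hold on $\X$.
\begin{enumerate}
\item[\rm(i)] $\|\rho\|_{L^\infty}+\|\rho^{-1}\|_{L^\infty}\le\Theta$, and
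\begin{gather*}
\|u\|^2+\|q\|^2+\|\rho_x\|^2\le\Theta\cE,\qquad \|u_x\|^2+\|q_x\|^2+\|m_x\|^2\le\Theta\cK,\\
\|\rho-1\|_{L^\infty}^2\le\eps\Theta\cE,\qquad \|z-a\|^2\le\eps\Theta\cE^2 .
\end{gather*}
\item[\rm(ii)] There is $c_0>0$ such that $\cK\le c_0\eps^{-2}$ implies $\frac12\le\rho\le2$ and $\cE\le C\cK$.
\item[\rm(iii)] $\cM^2\le C\delta^2\cE$ and $\cM^2\le C\delta^2\sqrt{1+\cE}\,(1+\sqrt\cK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition 2.2]{CCY},
\[
\int\rho u^2\le4\cE,\qquad\int\frac{\rho_x^2}{\rho^3}\le8\cE,\qquad\int H\le\cE,\qquad
\|\rho^{-1}\|_{L^\infty}\le2+4\cE,\qquad\|\log\rho\|_{L^\infty}\le\sqrt{8\cE}.
\]
Part (i) follows from these bounds, Taylor's formula for $H$, and $\|\rho-1\|^2_{L^\infty}\le2\|\rho-1\|\|\rho_x\|$.

Since $\rho$ takes the value $1$, we have $|\int_1^{\rho(x)}s^{(\gamma-3)/2}\dd s|\le\eps\sqrt{2\cK}$ for every $x$. This gives the bounds on $\rho$ in (ii). The Poincar\'e inequality then gives $\cE\le C\cK$.

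The first bound in (iii) follows from the Cauchy--Schwarz inequality and $\int\rho=1$. For the second, note that $\int\rho u^2\le\min\{4\cE,2\cK\}\le\sqrt{8\cE\cK}$. Also, integrating by parts and using $\log^+\rho\le\rho$,
\[
\Big|\int_0^1\frac{\rho_x}\rho\sigma_k\dd x\Big|\le\|(\sigma_k)_x\|_{L^\infty}\|\log\rho\|_{L^1}
\le\|(\sigma_k)_{xx}\|\big(1+\log(2+4\cE)\big).\qedhere
\]
\end{proof}

We shall also consider \emph{pairs} of solutions driven by the same noise. In that case $\cE,\cK,\cM_k$ denote the sums of the two corresponding quantities. The two balances \eqref{balance} add up, and Lemma \ref{static} remains true with other constants. Hence the next proposition applies to pairs as well.

\subsection{Moment bounds for all times}
Let $\cV_{p,\eta}(x)=x^p\e^{\eta\sqrt{1+x}}$.

\begin{proposition}\label{moments}
Let $p\ge1$ be an integer, $\eta\ge0$, and $\cV=\cV_{p,\eta}$. There are $\eps_0,C>0$ such that the following hold for $\eps\le\eps_0$ and $s\ge0$.
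\begin{enumerate}
\item[\rm(i)] $\displaystyle\ex\Big[\sup_{[s,s+1]}\cV(\cE)+\int_s^{s+1}\cV_{p-1,\eta}(\cE)\cK\dd t\Big]\le C\big(\ex\cV(\cE_0)+\delta^{2p}\big)$.
\item[\rm(ii)] Every invariant probability measure $\mu$ satisfies $\int\cV(\cE)\dd\mu\le C\delta^{2p}$.
\item[\rm(iii)] If the solution starts from rest or is stationary, then
\[
\ex\Big[\Big(\int_s^{s+1}\e^{\eta\sqrt{1+\cE}}\,\cK\dd t\Big)^p\Big]\le C\delta^{2p}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $f$ be either $\cV$ or one of the functions
\[
f_\tau(x)=\cV(x)\,\frac{x^2}{(x+\delta^2(1+\tau))^2},\qquad\tau\ge0 .
\]
Then $\ell=f'/f$ is decreasing, so $f''\le\ell f'$, and
\[
\frac px\le\ell(x)\le\frac{p+2}x+\frac{\eta}{2\sqrt{1+x}} .
\]
Lemma \ref{static}(iii) gives
\begin{equation}\label{lM}
\ell(\cE)\cM^2\le C\delta^2(1+\sqrt\cK)\le\cK+C\delta^2 .
\end{equation}
Moreover, $-\partial_\tau f_\tau\le2\delta^2f_\tau/x\le2\delta^2f_\tau'$. By It\^o's formula, the drifts of $s\mapsto\cV(\cE(s))$ and $s\mapsto f_{t-s}(\cE(s))$ are at most
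\[
f'(\cE)\big(-\tfrac12\cK+C_1\delta^2\big).
\]
Choose $\eps_0$ with $4C_1\eps_0^2\le c_0$. By Lemma \ref{static}(ii), either $\cK\ge4C_1\delta^2$ or $\cE\le C\delta^2$. In the second case,
\[
\delta^2\cV'(\cE)\le C\delta^{2p},\qquad \delta^2f_\tau'(\cE)\le C\delta^{2p}(1+\tau)^{-2}.
\]
Since $(1+\tau)^{-2}$ is integrable, we obtain
\begin{gather}
\dd\cV(\cE)+\tfrac14\cV'(\cE)\cK\dd t\le C\delta^{2p}\dd t+\dd M,\qquad \dd\langle M\rangle=\cV'(\cE)^2\cM^2\dd t,\label{dV}\\
\ex\cV(\cE(t))\le4\ex f_0(\cE(t))+C\delta^{2p}\le4\ex f_t(\cE_0)+C\delta^{2p}.\label{subgeo}
\end{gather}

2. As $f_t\le\cV$, estimate \eqref{subgeo} bounds $\ex\cV(\cE(s))$ for all $s$. Then \eqref{dV} bounds $\ex\int_s^{s+1}\cV'\cK\dd t$, and $\cV'\ge\cV_{p-1,\eta}$. By \eqref{lM} and the alternative above,
\[
\dd\langle M\rangle\le C\cV\,(\cV'\cK+\delta^{2p})\dd t .
\]
The Burkholder--Davis--Gundy and Young inequalities complete the proof of (i).

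3. Since $f_t\to0$ pointwise, \eqref{subgeo} gives $\limsup_{t\to\infty}\mathcal P_t\cV(\cE)\le C\delta^{2p}$ at every point of $\X$. For invariant $\mu$ and $L>0$,
\[
\int\min\{\cV(\cE),L\}\dd\mu\le\int\min\{\mathcal P_t\cV(\cE),L\}\dd\mu .
\]
Letting $t\to\infty$ and then $L\to\infty$ proves (ii).

For (iii), integrate \eqref{dV} for $\cV_{1,\eta}$ over $[s,s+1]$ and take $p$-th moments. Here $\dd\langle M\rangle\le C\delta^2\cV_{1,2\eta}(\cE)\dd t$. By (i), (ii), and the Burkholder--Davis--Gundy inequality, each term has $p$-th moment at most $C\delta^{2p}$.
\end{proof}

Only finitely many values of $(p,\eta)$ are used below, and $\eps$ is always taken small enough for all of them. They depend only on $\gamma$, except in \S\ref{sec62}, where they also depend on $\beta$.

A rough bound on the second derivative will suffice.

\begin{lemma}\label{H2}
For all $T>0$,
\[
\ex\int_0^T\!\!\int_0^1\frac{u_{xx}^2}\rho\dd x\dd t\le C\,\ex\Big[\|u_x(0)\|^2+\delta^2T+\eps^{-2}\int_0^T\Theta\cK\dd t\Big].
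\]
\end{lemma}

\begin{proof}
It\^o's formula for $\|u_x\|^2$ and Young's inequality give
\[
\dd\|u_x\|^2+\int\frac{u_{xx}^2}\rho\dd t\le C\Big(\int\rho u^2u_x^2+\eps^{-2}\int\rho^{2\gamma-3}q_x^2+\delta^2\Big)\dd t+\dd M .
\]
The second integral on the right is at most $\Theta\cK$. Since $u_x$ vanishes somewhere, $\|u_x\|_{L^\infty}^2\le2\|u_x\|\|u_{xx}\|$. Hence $C\int\rho u^2u_x^2\le\frac12\int u_{xx}^2/\rho+\Theta\cK$.
\end{proof}

\section{The Forced Acoustic System}\label{sec3}

\subsection{A dissipation inequality}
Let $J=\partial_x(1-\eps^2\partial_x^2)^{-1/2}$. For zero-mean $f$ and $N\ge1$,
\begin{equation}\label{J}
\tfrac12\|f\|\le\|Jf\|\le\min\{\|f_x\|,\eps^{-1}\|f\|\},\qquad\sum_{|n|>N}|f_n|^2\le(N^{-2}+\eps^2)\|Jf\|^2 .
\end{equation}
We write a zero-mean function as $D=\psi+c\phi$, with $\psi$ odd and $\phi$ even, and set
\[
\cG=\cG(D)=\|D\|^2+\frac\eps8\big\langle\psi,(1-\eps^2\partial_x^2)^{-1}\phi_x\big\rangle .
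\]
Then $\frac12\|D\|^2\le\cG\le2\|D\|^2$. The cross term is of the type introduced by Kawashima; see \cite{SK}.

\begin{lemma}\label{forced}
Let $D\in C_tL^2\cap L^2_tH^1$ be an adapted zero-mean solution of
\begin{equation}\label{Deq}
\dd D+\frac c\eps D_x\dd t=\big((\mathsf n\psi_x+F)_x+f\big)\dd t+\Gamma\dd W,
\end{equation}
where $\mathsf n>0$ and $F$ are even, and $F,f,\Gamma\in L^2_tL^2$. Assume that $\mathsf N=\|\mathsf n\|_{L^\infty}+\|\mathsf n^{-1}\|_{L^\infty}$ is locally bounded in time. Let $\chi=0$ at the times when $\frac12\le\mathsf n\le2$, and $\chi=1$ otherwise. Then, for some $c_1>0$,
\[
\dd\cG+c_1\cD\dd t\le C\big(\mathsf N\|F\|^2+\|f\|^2+\|\Gamma\|^2+\chi\mathsf N\eps^{-2}\cG\big)\dd t+\dd M,
\]
where $\cD=\|JD\|^2+\int\mathsf n\psi_x^2$ and $\dd\langle M\rangle\le C\cG\|\Gamma\|^2\dd t$. Moreover, $c_1\cD\ge c_2\cG$ with $c_2=c_1/8$.
\end{lemma}

\begin{proof}
Suppose first that $f=\Gamma=0$, and put $G=\mathsf n\psi_x+F$ and $I=\int\mathsf n\psi_x^2$. The even and odd parts of \eqref{Deq} are $\phi_t+\eps^{-1}\psi_x=0$ and $\psi_t+\gamma\eps^{-1}\phi_x=G_x$. Hence
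\begin{align*}
\frac{\dd\cG}{\dd t}&=-2\langle G,\psi_x\rangle+\tfrac18\big(\|J\psi\|^2-\gamma\|J\phi\|^2+\eps\langle JG,J\phi\rangle\big)\\
&\le-I+\mathsf N\|F\|^2+\tfrac18\big(\|J\psi\|^2-\gamma\|J\phi\|^2+\|G\|\|J\phi\|\big).
\end{align*}
If $\chi=0$, then $\|J\psi\|^2\le2I$ and $\|G\|\|J\phi\|\le\frac12\|J\phi\|^2+2I+\|F\|^2$. If $\chi=1$, we use $\|JD\|^2\le2\eps^{-2}\cG$ and
\[
\tfrac18\|G\|\|J\phi\|\le\tfrac12I+\|F\|^2+C\mathsf N\eps^{-2}\cG .
\]
The inequality follows in both cases. In general, $f$ and $\Gamma$ add at most $C(\|f\|\|D\|+\|\Gamma\|^2)$ to the drift, and the first of these terms is absorbed by \eqref{J}.
\end{proof}

\subsection{Gaussian statistics}
In terms of $b$, system \eqref{AS} reads
\begin{equation}\label{beq}
\dd b+\frac c\eps b_x\dd t=\frac12(b-Rb)_{xx}\dd t+\delta\sigma\dd W .
\end{equation}
Its deterministic semigroup preserves each pair of modes $\pm n$. By Lemma \ref{forced}, it decays exponentially in $L^2$, hence in every $H^s$, uniformly in $\eps$. Therefore \eqref{beq} has a unique invariant measure, namely the law of the stochastic convolution over $(-\infty,0]$.

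\begin{lemma}\label{gauss}
Let $b$ start from zero or be stationary. Then $b$ is centered Gaussian, the law of $b/\delta$ does not depend on $\delta$, and
\[
\ex\sum_{|n|>N}|b_n(t)|^2\le C\delta^2\sum_{|n|>N}s_n\qquad\text{for all }N,t\ge0 .
\]
As $\eps\to0$, we have $\delta^{-2}\ex[b_n(t)b_{n'}(t)]\to\varsigma_n(t)\mathbf 1_{n+n'=0}$. Here $\varsigma_n(t)=s_n\int_0^t\e^{-\pi^2n^2s}\dd s$, with $t$ replaced by $\infty$ in the stationary case.
\end{lemma}

\begin{proof}
Only the limit needs an argument. Fix $n\ne0$ and let $d_n=\pi^2n^2/2$. The drift matrix of $(b_n,b_{-n})$ has diagonal entries $-d_n\mp i\pi nc/\eps$ and off-diagonal entries $d_n$. Its exponential at time $s$ is
\[
\e^{-d_ns}\Big(\operatorname{diag}\big(\e^{-i\pi ncs/\eps},\e^{i\pi ncs/\eps}\big)+O_n\big(\eps(1+s)\big)\Big).
\]
By the It\^o isometry,
\[
\delta^{-2}\ex[b_nb_{n'}]=\sum_k(\sigma_k)_n(\sigma_k)_{n'}\int_0^t\e^{-(d_n+d_{n'}+i\pi(n+n')c/\eps)s}\dd s+O(\eps).
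\]
The integral is $O(\eps)$ unless $n+n'=0$.
\end{proof}

\subsection{Counter-propagating waves}
Let $S_\eps f(t,x)=f(t,x+ct/\eps)$ be the passage to the frame of the sound wave.

\begin{lemma}\label{RL}
Let $f_\eps,h_\eps$ have zero mean in $x$, and suppose that $S_\eps f_\eps$ and $S_\eps h_\eps$ converge in $L^2((0,T)\times\T)$ as $\eps\to0$. Then $S_\eps(Rh_\eps)$, $S_\eps(f_\eps Rh_\eps)$, and $\partial_xS_\eps(Rf_\eps\,Rh_\eps)$ tend to zero in the sense of distributions.
\end{lemma}

\begin{proof}
We have $S_\eps(Rh_\eps)(t,x)=(S_\eps h_\eps)(t,-x-2ct/\eps)$. By strong convergence and density, we may replace $S_\eps f_\eps$ and $S_\eps h_\eps$ by fixed zero-mean trigonometric polynomials with coefficients in $L^2(0,T)$. Every resulting term then carries a factor $\e^{-2i\pi nct/\eps}$ with $n\ne0$, except for terms in the third expression that are removed by $\partial_x$. The Riemann--Lebesgue lemma applies.
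\end{proof}

\section{The Optimal Rate: Proof of Theorem \ref{thm1}}\label{sec4}

\subsection{The upper bound}
Let $\Pi=\eps^{-2}(\rho^\gamma-1-\gamma(\rho-1))$. On $\T$, system \eqref{NS} becomes
\begin{equation}\label{zeq}
\dd z+\frac c\eps z_x\dd t=(m_x+F)_x\dd t+\delta\rho\sigma\dd W,\qquad F=-\rho u^2-\Pi-\big((\rho-1)u\big)_x .
\end{equation}
Thus $D=z-b$ solves \eqref{Deq} with $\mathsf n=1$, $f=0$, and $\Gamma=\delta(\rho-1)\sigma$. We have $|\Pi|\le\Theta q^2$ and $\|((\rho-1)u)_x\|\le2\|\rho_x\|\|u_x\|$. Together with $\|u\|_{L^\infty}\le\|u_x\|$, $\|q\|_{L^\infty}\le\|q_x\|$, and Lemma \ref{static}, this gives
\[
\|F\|^2\le\Theta\cE\cK,\qquad\|\Gamma\|^2\le\delta^2\Theta\cE\le\Theta\cE^2+\delta^4 .
\]
Put $Q=\ex\cV_{2,\eta}(\cE_0)+\delta^4$, with $\eta$ large enough. Proposition \ref{moments}(i) gives
\[
\ex\int_s^{s+1}(\|F\|^2+\|\Gamma\|^2)\dd t+\ex\sup_{[s,s+1]}\|z-a\|^2\le CQ\qquad\text{for all }s\ge0 .
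\]
By Lemma \ref{forced} and Gronwall's inequality, $\ex\cG(s)\le\e^{-c_2s}\ex\cG(0)+CQ$. The Burkholder--Davis--Gundy inequality on $[s,s+1]$ then yields
\begin{equation}\label{upper}
\ex\sup_{[s,s+1]}\big(\|z-b\|^2+\|a-b\|^2\big)\le C\big(\e^{-c_2s}\,\ex\|a(0)-b(0)\|^2+\ex\cV_{2,\eta}(\cE_0)+\delta^4\big).
\end{equation}
By \eqref{normid}, this proves Theorem \ref{thm1}(i).

\subsection{The lower bound}
Theorem \ref{thm1}(ii) follows from \eqref{normid} and the next proposition, which also covers stationary solutions.

\begin{proposition}\label{lower}
Let $\sigma\ne0$ and $T>0$. Suppose that the solutions of \eqref{NS} and \eqref{beq} both start from rest, or are both stationary. Then there are $\eps_T,C_T>0$ such that
\[
\sup_{0\le t\le T}\cW\big(\Law a(t),\Law b(t)\big)\ge C_T^{-1}\delta^2\qquad\text{for }\eps\le\eps_T .
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $T$ and on the finitely many modes involved.

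1. For every $t$ there is a coupling of $z(t)$ and $b(t)$ with
\begin{equation}\label{coupling}
\ex\|z-b\|^2\le C\delta^4,\qquad\ex\big[\|z\|^8+\|b\|^8\big]\le C\delta^8 .
\end{equation}
This follows from \eqref{upper}, Proposition \ref{moments}, and Lemma \ref{gauss}. In the stationary case we take $s$ large in \eqref{upper}.

Since $m=\frac12(z-Rz)$ and $cq=\frac12(z+Rz)$, the quadratic part of $\rho u^2+\Pi$ is
\[
\cQ(z)=m^2+\frac{\gamma(\gamma-1)}2q^2=\lambda\big(z^2+(Rz)^2\big)+\frac{\gamma-3}4\,z\,Rz .
\]
The remainder is at most $\Theta|\rho-1|(u^2+q^2)$. Hence \eqref{zeq} and Lemma \ref{static} give
\begin{equation}\label{zn}
\dd z_n=\Big(-\frac{i\pi nc}\eps z_n-\frac{\pi^2n^2}2(z_n-z_{-n})-i\pi n\cQ(z)_n+\mathcal R_n\Big)\dd t+\delta(\rho\sigma)_n\dd W,
\end{equation}
with
\begin{equation}\label{rem}
|\mathcal R_n|\le C_n\eps^{1/2}\Theta\cE,\qquad\|(\rho-1)\sigma\|\le\eps\Theta\cE^{1/2}.
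\end{equation}

2. Let $P(z)=z_{n_1}\cdots z_{n_l}$ with $l\in\{1,3\}$. Since $\ex P(b)=0$, \eqref{coupling} gives $|\ex P(z(t))|\le C\delta^{l+1}$. We claim that
\begin{equation}\label{nonres}
\Big|\int_0^T\ex P(z)\dd t\Big|\le C\eps\delta^{l+1}\qquad\text{if }n_1+\dots+n_l\ne0 .
\end{equation}
Indeed, the drift of $P(z)$ is $-i\pi c\eps^{-1}(n_1+\dots+n_l)P(z)$ plus terms of four kinds:
\begin{itemize}
\item monomials of degree $l$;
\item terms of degree $l+1$ coming from $\cQ$;
\item if $l=3$, It\^o terms equal to $\delta^2$ times a linear form in $z$;
\item terms containing one of the remainders in \eqref{rem}.
\end{itemize}
The first three kinds have expectation $O(\delta^{l+1})$, and the last has expectation $O(\eps^{1/2}\delta^{l+1})$. Integrating over $[0,T]$ proves \eqref{nonres}.

3. Choose $j\ge1$ such that $s_j$ is maximal. Then $s_j>0$. Set
\[
\Phi(z)=z_j^2z_{-2j},\qquad\Psi(z)=2\pi ij\big(z_j^2\cQ(z)_{-2j}-z_jz_{-2j}\cQ(z)_j\big).
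\]
In the drift of $\Phi(z)$ the terms of order $\eps^{-1}$ cancel. What remains is $-3\pi^2j^2\Phi+\Psi$, together with multiples of
\[
z_jz_{-j}z_{-2j},\qquad z_j^2z_{2j},\qquad\delta^2z_j,\qquad\delta^2z_{-2j},
\]
and terms containing a remainder. By \eqref{nonres},
\begin{equation}\label{third}
\ex\Phi(z(T))-\ex\Phi(z(0))+\int_0^T\ex\big[3\pi^2j^2\Phi(z)-\Psi(z)\big]\dd t=O(\eps^{1/2}\delta^4).
\end{equation}

We now evaluate the left-hand side on $b$. We have $\ex\Phi(b)=0$. By the tail bound in Lemma \ref{gauss}, the limit of $\delta^{-4}\ex\Psi(b)$ can be computed term by term with Wick's formula, and only monomials whose indices sum to zero contribute. The part $(Rz)^2$ of $\cQ$ produces no such monomial. Those produced by $z\,Rz$ contain the factor $z_0=0$. The part $\lambda z^2$ gives
\[
\delta^{-4}\ex\Psi(b(t))\longrightarrow4\pi ij\lambda\,\varsigma_j(t)\big(\varsigma_j(t)-\varsigma_{2j}(t)\big),
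\]
and the convergence is bounded in $t$. Since $s_j\ge s_{2j}$, we have $\varsigma_j(t)>\varsigma_{2j}(t)$ for all $t>0$. Comparing with \eqref{third}, for small $\eps$ there are $t\in[0,T]$ and $P\in\{\Phi,\Psi\}$ such that
\begin{equation}\label{gap}
|\ex P(z(t))-\ex P(b(t))|\ge C^{-1}\delta^4 .
\end{equation}

4. This $P$ is a continuous homogeneous polynomial on $L^2$ of degree $l\in\{3,4\}$. For $L\ge1$, put
\[
P_L(f)=P(f)\min\big\{1,\big(2-\|f\|/(L\delta)\big)^+\big\}.
\]
The Lipschitz constant of $P_L$ is at most $C(L\delta)^{l-1}\le CL^3\delta^2$. The function $P-P_L$ vanishes on the ball of radius $L\delta$, so
\[
|(P-P_L)(f)-(P-P_L)(h)|\le\frac C{L\delta}\|f-h\|\big(\|f\|+\|h\|\big)^l .
\]
Using \eqref{coupling} for $P-P_L$, we deduce from \eqref{gap} that
\[
C^{-1}\delta^4\le CL^3\delta^2\,\cW\big(\Law z(t),\Law b(t)\big)+CL^{-1}\delta^4 .
\]
Fixing $L$ large gives the claim with $z$ in place of $a$. Finally, $\ex\|z-a\|\le C\eps^{1/2}\delta^2$.
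\end{proof}

\section{Invariant Measures: Proof of Theorem \ref{thm2}}\label{sec5}

\subsection{Stability in mass coordinates}
Let $X(t,\cdot)$ be the inverse of $x\mapsto\int_0^x\rho(t,\cdot)$, and set
\[
\varrho=\rho\circ X,\qquad U=u\circ X,\qquad\theta=\frac{1-\varrho^{-1}}\eps,\qquad\xi=U+c\theta .
\]
Then $X_t=U$ and $X(t,y)=y-\eps\int_0^y\theta$. In particular, $\xi$ has zero mean and determines $(\rho,u)$. The map $X$ is $C^1$ in $(t,y)$, and $u-\delta\sigma W$ is locally $H^1$ in $(t,x)$. The chain rule for the latter function and It\^o's product rule for $\sigma(X)W$ give
\begin{equation}\label{xieq}
\dd\xi+\frac c\eps\xi_y\dd t=\big(\varrho U_y-g(\theta)\big)_y\dd t+\delta\sigma(X)\dd W,\qquad
g(\theta)=\frac{(1-\eps\theta)^{-\gamma}-1-\gamma\eps\theta}{\eps^2}.
\end{equation}
On the interval spanned by the values of $\theta$,
\begin{equation}\label{g}
|g'(\theta)|\le\Theta|\theta|,\qquad|g'(\theta)-8\lambda\gamma\theta|\le\eps\Theta\theta^2,\qquad|g(\theta)-4\lambda\gamma\theta^2|\le\eps\Theta|\theta|^3 .
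\end{equation}
We also have
\begin{equation}\label{EL}
\|\xi\|^2\le\Theta\cE,\qquad\|\xi_y\|^2\le\Theta\cK,\qquad\|\xi-a\|^2\le\eps^2\Theta\cE\cK .
\end{equation}
For the last bound, note that $\theta=(q-\eps q^2/\rho)\circ X$ and $\|X-y\|_{L^\infty}\le\eps\|\theta\|$. Moreover, $\|f\circ X-f\|\le\Theta\|X-y\|_{L^\infty}\|f_x\|$, because the maps $y+s(X-y)$, $0\le s\le1$, have derivative at least $\Theta^{-1}$.

Now take a pair of solutions, and let $D=\xi_1-\xi_2=\psi+c\phi$. Since $\varrho_1-\varrho_2=\eps\varrho_1\varrho_2\phi$, the function $D$ solves \eqref{Deq} with $\mathsf n=\varrho_1$, $f=0$, and
\begin{equation}\label{Fpair}
F=\Big(\eps\varrho_1\varrho_2(U_2)_y-\int_0^1g'(\theta_2+s\phi)\dd s\Big)\phi,\qquad\Gamma=\delta\big(\sigma(X_1)-\sigma(X_2)\big).
\end{equation}
We have $\|\Gamma\|\le C\eps\|D\|$ and $\mathsf N\le\Theta$. Lemma \ref{static}(ii) gives $\chi\eps^{-2}\le\cK/c_0$. Furthermore,
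\[
\mathsf N\|F\|^2\le\Theta\big(\cK+\eps^2\|(u_2)_x\|\|(u_2)_{xx}\|\big)\|D\|^2 .
\]
Hence Lemma \ref{forced} and Young's inequality yield
\begin{equation}\label{stab}
\dd\cG+c_1\cD\dd t\le Z\cG\dd t+\dd M,\qquad\dd\langle M\rangle\le C\eps^2\cG^2\dd t,
\end{equation}
where
\[
Z=\Theta\cK+C\eps^3\int_0^1\frac{(u_2)_{xx}^2}{\rho_2}\dd x+C\eps^2 .
\]
In particular, $\cG(t)\exp(-\int_0^tZ)$ is a nonnegative local supermartingale.

\subsection{Existence}
We use the Krylov--Bogoliubov method with continuity on sublevel sets, as in \cite{CGT}. Fix $\eps$, give $\X$ the metric $\|\xi_1-\xi_2\|$, and let $\mathcal B_L=\{\cE+\cK\le L\}$.

The set $\mathcal B_L$ is bounded in $H^1\times H^1_0$, and its densities are bounded away from zero. By weak lower semicontinuity it is compact in the uniform topology, in which $\xi$ depends continuously on $(\rho,u)$. Thus $\mathcal B_L$ is compact in our metric, and on it the metric, uniform, and $L^2\times L^2$ topologies agree. As $\X=\bigcup_L\mathcal B_L$, the Borel sets are the usual ones.

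\begin{lemma}\label{KB}
Consider a solution, or a pair of solutions, with $\ex\cE_0<\infty$. The time averages $\pi_T$ of its laws over $[0,T]$, $T\ge1$, are tight. Every limit point as $T\to\infty$ is invariant.
\end{lemma}

\begin{proof}
By Proposition \ref{moments}(i), $\pi_T(\mathcal B_L^c)\le C/L$. This gives tightness, and the same bound holds for any limit point $\pi$.

For two data in $\mathcal B_L$, Proposition \ref{moments} and Lemma \ref{H2} bound $\ex\int_0^tZ$ in terms of $L,t,\eps$. Since $\ex[\cG(t)\exp(-\int_0^tZ)]\le\cG(0)$, the solution at time $t$ is continuous in probability with respect to data in $\mathcal B_L$. So, for bounded Lipschitz $\varphi$, the function $\mathcal P_t\varphi$ is continuous on each $\mathcal B_L$. Extending it from $\mathcal B_L$ by Tietze's theorem and letting $L\to\infty$, we get $\int\mathcal P_t\varphi\dd\pi_T\to\int\mathcal P_t\varphi\dd\pi$ along the subsequence. Finally, $\int(\mathcal P_t\varphi-\varphi)\dd\pi_T=O(t/T)$.
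\end{proof}

\subsection{Three auxiliary lemmas}
Let
\[
\mathcal Y_T=C([0,T];H^{-1})\cap L^2((0,T)\times\T),\qquad\mathcal Z_T=L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\]

\begin{lemma}\label{tight}
For stationary solutions along a sequence $\eps\to0$, the processes $S_\eps z$ are tight in $\mathcal Y_T$. Every limit in law belongs to $\mathcal Z_T$ almost surely.
\end{lemma}

\begin{proof}
By Lemma \ref{static} and Proposition \ref{moments}, $S_\eps z$ is bounded in probability in $\mathcal Z_T$. Its $n$-th coefficient is $\e^{i\pi nct/\eps}z_n$. By \eqref{zn}, the drift and diffusion of this process are bounded by $C_n\Theta$, so it is tight in $C([0,T])$. The bound in $\mathcal Z_T$ controls the high modes in $\mathcal Y_T$, and it passes to the limit by lower semicontinuity.
\end{proof}

\begin{lemma}\label{FP}
Let $V,B\in\mathcal Z_T$ satisfy $B_t+(VB)_x=\frac12B_{xx}$ in the sense of distributions. Then $B\in C([0,T];L^2)$, and $B$ is determined by $V$ and $B(0)$. If $B(0)\ne0$ has zero mean, then $\|B(T)\|_{L^1}<\|B(0)\|_{L^1}$.
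\end{lemma}

\begin{proof}
Since $V\in L^2(0,T;L^\infty)$, the standard energy estimate shows that the equation is well posed in $\mathcal Z_T$, with solutions continuous in $L^2$. It preserves sign and mass, so the $L^1$ norm does not increase. Write $B=B^+-B^-$, where $B^\pm$ solve the equation with data $B(0)^\pm\ne0$.

By the theorem of Aronson and Serrin \cite{AS}, nonnegative weak solutions satisfy the local parabolic Harnack inequality if $V\in L^{p'}_tL^p_x$ with $p>2$ and $\frac1{2p}+\frac1{p'}<\frac12$. This applies because $\mathcal Z_T\subset L^6((0,T)\times\T)$. Hence $B^\pm(T/2)>0$, and
\[
\|B(T)\|_{L^1}\le\|B(T/2)\|_{L^1}<\|B^+(T/2)\|_{L^1}+\|B^-(T/2)\|_{L^1}=\|B(0)\|_{L^1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{cocycle}
If the real random variables $Y_0,Y_1$ have the same law, then $\ex(Y_1-Y_0)^+=\ex(Y_1-Y_0)^-$ in $[0,\infty]$.
\end{lemma}

\begin{proof}
This is clear for the truncations of $Y_0$ and $Y_1$ to $[-L,L]$. Let $L\to\infty$ and use monotone convergence.
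\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
There is $\eps_0>0$, independent of $\delta\in(0,1]$, such that \eqref{NS} has at most one invariant probability measure for $\eps\le\eps_0$.
\end{proposition}

\begin{proof}
Suppose that there are two distinct invariant measures along a sequence $(\eps,\delta)$ with $\eps\to0$.

1. Apply Lemma \ref{KB} to the pair started from their product. We obtain an invariant measure for pairs that has these two marginals, and so is not carried by the diagonal. The diagonal is absorbing. Hence the restriction of this measure to the diagonal is invariant, and so is its restriction to the complement.

Normalizing the latter, we get a stationary pair with $\cG(t)>0$ almost surely for each $t$. By the supermartingale property, $\cG$ is then almost surely positive at all times. It\^o's formula and \eqref{stab} give
\begin{equation}\label{log}
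\log\frac{\cG(t)}{\cG(0)}+c_1\int_0^t\frac\cD\cG\dd s\le\int_0^tZ\dd s+M_t,\qquad\langle M\rangle_t\le C\eps^2t .
\end{equation}
By Proposition \ref{moments}(iii), $\int_0^1\Theta\cK\dd s$ is bounded in $L^2(\Omega)$. By Lemma \ref{H2}, the rest of $\int_0^1Z\dd s$ has expectation $O(\eps)$. Therefore the variables $\int_0^1Z\dd s+\sup_{[0,1]}|M|$ are uniformly integrable along the sequence.

Lemma \ref{cocycle} now gives $\ex\log(\cG(1)/\cG(0))=0$. By \eqref{log} and stationarity,
\begin{equation}\label{DG}
\ex\big[\cD(t)/\cG(t)\big]\le C(\delta^2+\eps)\qquad\text{for every }t .
\end{equation}
Since $\cD\ge\cG/8$, this is already a contradiction if $\delta$ is small. The next steps treat all $\delta$.

2. Set $B_\eps=S_\eps D/\|D(0)\|$. By \eqref{log} and \eqref{DG}, the quantities
\begin{equation}\label{bdd}
\sup_{[0,1]}\|B_\eps\|,\qquad\int_0^1\frac{\cD\dd t}{\|D(0)\|^2},\qquad\|JB_\eps(0)\|,\qquad\|JB_\eps(1)\|
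\end{equation}
are bounded in probability. Let $\hat z=z_1+z_2$, and note that
\[
4\gamma(q_1+q_2)\phi=(\hat z+R\hat z)(D+RD).
\]
Using \eqref{g}, \eqref{EL}, and \eqref{Fpair}, we can write the equation for $D$ as
\begin{equation}\label{Dres}
\dd D+\frac c\eps D_y\dd t=\Big(\frac12(D-RD)_y-\lambda(\hat z+R\hat z)(D+RD)+\mathcal R\Big)_y\dd t+\Gamma\dd W,
\end{equation}
where
\[
\|\mathcal R\|_{L^1}\le\eps\Theta\big(\cD^{1/2}+\cK^{1/2}\|D\|\big),\qquad\|\Gamma\|\le C\eps\|D\| .
\]
Apply $S_\eps$ and divide by $\|D(0)\|$. Each Fourier coefficient of $B_\eps$ then has a drift that is bounded in probability in $L^2(0,1)$. The contributions of $\mathcal R$ and $\Gamma$ tend to zero in probability, uniformly on $[0,1]$. The high modes are controlled by \eqref{J} and \eqref{bdd}. Hence $B_\eps$ is tight in $\mathcal Y_1$, and $B_\eps(0)$ and $B_\eps(1)$ are tight in $L^2$.

By Lemma \ref{tight} and Skorokhod's theorem, we may assume that, almost surely along a subsequence,
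\[
S_\eps\hat z\to V,\quad B_\eps\to B\quad\text{in }\mathcal Y_1,\qquad B_\eps(t)\to B(t)\quad\text{in }L^2\text{ for }t=0,1 .
\]
On each mode, $J$ converges to $\partial_y$. Thus \eqref{bdd} and Fatou's lemma show that $B\in\mathcal Z_1$. By \eqref{Dres} and Lemma \ref{RL},
\[
B_t+\lambda(VB)_y=\tfrac12B_{yy},\qquad\|B(0)\|=1 .
\]

3. Let $Y_\eps=\log\|B_\eps(1)\|=\log\|D(1)\|-\log\|D(0)\|$. By Step 1, the $Y_\eps^+$ are uniformly integrable. By Lemma \ref{cocycle}, $\ex Y_\eps=0$. Fatou's lemma shows that $Y=\log\|B(1)\|$ is integrable and $\ex Y\ge0$. On the other hand, Lemma \ref{FP} gives
\[
Y'=\log\frac{\|B(1)\|_{L^1}}{\|B(0)\|_{L^1}}<0\qquad\text{almost surely}.
\]
The ratio $\|B_\eps(t)\|/\|B_\eps(t)\|_{L^1}=\|D(t)\|/\|D(t)\|_{L^1}$ has the same law at $t=0$ and $t=1$, and this persists in the limit. Therefore
\[
Y-Y'=\log\frac{\|B(1)\|}{\|B(1)\|_{L^1}}-\log\frac{\|B(0)\|}{\|B(0)\|_{L^1}}
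\]
is a difference of two variables with the same law. Its negative part is integrable, so $\ex[Y-Y']=0$ by Lemma \ref{cocycle}. This contradicts $\ex[Y-Y']>\ex Y\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Existence follows from Lemma \ref{KB}, and uniqueness from Proposition \ref{unique}. Take stationary solutions of \eqref{NS} and \eqref{beq} driven by the same noise. Letting $s\to\infty$ in \eqref{upper} and using Proposition \ref{moments}(ii), we obtain $\cW(\Law a,\Law b)\le C\delta^2$. Proposition \ref{lower} with $T=1$ gives the reverse inequality. By \eqref{normid}, $\cW(\bar\mu_\eps,\omega_\eps)$ is comparable to $\delta^2/\eps=\eps^{2\beta-1}$. \qed

\section{The Burgers Regime: Proof of Theorem \ref{thm3}}\label{sec6}

\subsection{The Burgers equations}
In the variable $A=\eps\bar A$, equation \eqref{B} reads
\begin{equation}\label{Aeq}
\dd A+\frac c\eps A_x\dd t=\mathcal N(A)\dd t+\delta\sigma\dd W,\qquad\mathcal N(A)=\tfrac12A_{xx}-\lambda(A^2)_x .
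\end{equation}
We use the classical well-posedness of the viscous Burgers equation with $H^2$-valued additive noise; see for instance \cite{BK}. For $L^2$ data, \eqref{Aeq} and \eqref{B0} have unique solutions in $\mathcal Z_T\cap C_tL^2$, which depend continuously on the data. For $H^2$ data, the solutions lie in $C_tH^2\cap L^2_tH^3$.

Each equation has at most one invariant measure on the zero-mean subspace of $L^2$. Indeed, take an optimal coupling of two such measures for the cost $\arctan\|A_1-A_2\|_{L^1}$, and evolve both components with the same noise. The difference solves the equation in Lemma \ref{FP}. Unless the cost is zero, it would strictly decrease, contrary to optimality.

Let $A$ solve \eqref{Aeq} with $A(0)=0$. For every integer $p\ge1$ and all $s\ge0$,
\begin{equation}\label{Amom}
\ex\|A(s)\|_{H^2}^{2p}+\ex\int_s^{s+1}\|A\|_{H^2}^{2p-2}\|A\|_{H^3}^2\dd t\le C_p\delta^{2p}.
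\end{equation}
To see this, note that the transport term drops out of all energy identities. The identity
\[
\dd\|A\|^2+\|A_x\|^2\dd t=\delta^2\|\sigma\|^2\dd t+2\delta\langle A,\sigma\dd W\rangle
\]
gives $\sup_t\ex\|A\|^{2p}\le C_p\delta^{2p}$. Next, by interpolation,
\[
|\langle A_{xx},(A^2)_{xxx}\rangle|=5\Big|\int A_xA_{xx}^2\Big|\le C\|A\|^{7/6}\|A_{xxx}\|^{11/6}.
\]
Consequently,
\[
\dd\|A_{xx}\|^2+\tfrac12\|A_{xxx}\|^2\dd t\le C(\|A\|^{14}+\delta^2)\dd t+2\delta\langle A_{xx},\sigma_{xx}\dd W\rangle .
\]
It\^o's formula for $\|A_{xx}\|^{2p}$, with the Poincar\'e and Young inequalities, gives \eqref{Amom}.

By the Krylov--Bogoliubov argument, \eqref{Aeq} has an invariant measure, and the time averages of $\Law A(t)$ converge to it. Existence for \eqref{B0} is obtained in \S\ref{sec63}.

\subsection{Proof of Theorem \ref{thm3}(i)}\label{sec62}
Let the solutions of \eqref{NS} and \eqref{Aeq} start from rest.

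1. We first remove the nonresonant terms. With $\partial_x^{-1}$ the zero-mean primitive, define
\[
\cC(A)=-\frac1{4c}(RA)_x-\frac\lambda{2c}\big((RA)^2-\|A\|^2\big)-\frac\lambda c\big(A\,\partial_x^{-1}RA\big)_x .
\]
This is a polynomial map from $H^{l+1}$ to $H^l$ for $l=0,1,2$, with zero-mean values. Since $R(A_x)=-(RA)_x$,
\[
c\,\cC(A)_x-c\,\cC'(A)A_x=-\tfrac12(RA)_{xx}-\lambda\big((RA)^2+2A\,RA\big)_x .
\]
Set $\tilde\xi=A+\eps\cC(A)=\tilde U+c\tilde\theta$, with $\tilde U$ odd and $\tilde\theta$ even. By It\^o's formula, the drift of $\dd\tilde\xi+\frac c\eps\tilde\xi_x\dd t$ is
\[
\tfrac12(A-RA)_{xx}-\lambda\big((A+RA)^2\big)_x+\eps\,\cC'(A)\mathcal N(A)+\frac{\eps\delta^2}2\sum_k\cC''(\sigma_k,\sigma_k).
\]
Replacing $A$ by $\tilde\xi-\eps\cC(A)$ in the first two terms, we obtain
\begin{equation}\label{tildexi}
\dd\tilde\xi+\frac c\eps\tilde\xi_x\dd t=\Big(\big(\tilde U_x-4\lambda\gamma\tilde\theta^2\big)_x+\eps\tilde f\Big)\dd t+(\delta\sigma+\eps\tilde\Gamma)\dd W,
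\end{equation}
where $\tilde\Gamma=\delta\,\cC'(A)\sigma$. The product estimates in $H^l(\T)$ give
\begin{gather*}
\|\cC(A)\|_{H^l}\le C\|A\|_{H^{l+1}}(1+\|A\|_{H^2})\qquad(l=0,1,2),\\
\|\tilde f\|\le C(\|A\|_{H^3}+\delta^2)(1+\|A\|_{H^2})^3,\qquad\|\tilde\Gamma\|\le C\delta(1+\|A\|_{H^2}).
\end{gather*}

2. By \eqref{xieq} and \eqref{tildexi}, the difference $D=\xi-\tilde\xi=\psi+c\phi$ solves \eqref{Deq} with $\mathsf n=\varrho$, $f=-\eps\tilde f$, and
\[
F=(\varrho-1)\tilde U_y-\big(g(\theta)-4\lambda\gamma\theta^2\big)-4\lambda\gamma(\theta+\tilde\theta)\phi,\qquad
\Gamma=\delta\big(\sigma(X)-\sigma\big)-\eps\tilde\Gamma .
\]
We use \eqref{g} and \eqref{EL}, together with
\[
\|\tilde U_y\|_{L^\infty}^2\le C\|\tilde\xi\|_{H^1}\|\tilde\xi\|_{H^2},\qquad\|\theta^3\|\le C\|\theta\|^2\|\theta_y\|,\qquad\chi\eps^{-2}\le\cK/c_0 .
\]
Lemma \ref{forced} then gives
\[
\dd\cG+c_2\cG\dd t\le\big(Z\cG+\eps^2\mathcal S\big)\dd t+\dd M,
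\]
where now $Z=\Theta(\cK+\|\tilde\xi\|_{H^1}^2)$ and
\[
\mathcal S=\Theta\big(\cK+\delta^2\cE+\cE\|\tilde\xi\|_{H^1}\|\tilde\xi\|_{H^2}\big)+C\big(\|\tilde f\|^2+\|\tilde\Gamma\|^2\big).
\]
Fix an integer $p\ge2+2/\beta$, so that $\delta^p\le\eps^2\delta^2$. By Proposition \ref{moments}, \eqref{Amom}, and H\"older's inequality, we have for all $s\ge0$
\[
\ex\int_s^{s+1}\mathcal S\dd t\le C\delta^2,\qquad\ex\Big[\Big(\int_s^{s+1}Z\dd t\Big)^p\Big]\le C\delta^{2p},\qquad\ex\big[\cG(s)^2\big]\le C .
\]

3. For $t\in[s,s+1]$, the differential inequality yields
\[
\ex\Big[\exp\Big(c_2(t-s)-\int_s^tZ\Big)\cG(t)\Big]\le\ex\cG(s)+C\eps^2\delta^2 .
\]
The event $\{\int_s^{s+1}Z>c_2/2\}$ has probability at most $C\delta^{2p}$. By the Cauchy--Schwarz inequality, it contributes at most $C\delta^p\le C\eps^2\delta^2$ to $\ex\cG(t)$. Hence
\[
\ex\cG(t)\le\e^{c_2/2-c_2(t-s)}\,\ex\cG(s)+C\eps^2\delta^2 .
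\]
Since $\cG(0)=0$, iteration over unit intervals gives $\sup_t\ex\cG(t)\le C\eps^2\delta^2$. Now
\[
a-A=(a-\xi)+D+\eps\cC(A),
\]
so \eqref{EL} and \eqref{Amom} imply
\[
\sup_{s\ge0}\ex\int_s^{s+1}\|a-A\|^2\dd t\le C\eps^2\delta^2 .
\]
Division by $\eps^2$ gives the estimate for solutions.

The time averages of $\Law(a,A)$ are tight on $L^2\times L^2$. By Lemma \ref{KB}, Proposition \ref{unique}, and the previous subsection, any limit point is a coupling of the two invariant laws. By lower semicontinuity, its cost is at most $C\eps\delta$. Division by $\eps$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm3}(ii)}\label{sec63}
Here $\delta=1$. Take stationary solutions along a sequence $\eps\to0$. Since $\ex\|z\|_{H^1}^2\le C$, the laws of $z(0)$ are tight in $L^2$. Let $\nu'$ be their limit along a subsequence.

The Gaussian processes
\[
\zeta_\eps(t)=\int_0^t\sigma(\cdot+cs/\eps)\dd W_s
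\]
are independent of $z(0)$. They are tight in $C([0,T];L^2)$ by Kolmogorov's criterion in $H^2$. Their covariances satisfy
\[
\ex\big[(\zeta_\eps)_n(t)\,(\zeta_\eps)_{n'}(t')\big]=\sum_k(\sigma_k)_n(\sigma_k)_{n'}\int_0^{t\wedge t'}\e^{i\pi(n+n')cs/\eps}\dd s\longrightarrow s_n\,(t\wedge t')\,\mathbf 1_{n+n'=0}.
\]
Thus $\zeta_\eps$ converges in law to $\zeta$.

By Lemma \ref{tight} and Skorokhod's theorem, we may assume that $(S_\eps z,\zeta_\eps)\to(A,\zeta)$ almost surely. Here $A\in\mathcal Z_T$, and $A(0)$ has law $\nu'$ and is independent of $\zeta$. By \eqref{zn}, \eqref{rem}, and Lemma \ref{RL}, the pair $(A,\zeta)$ satisfies \eqref{B0} pathwise. By the uniqueness in Lemma \ref{FP}, $A$ is the solution of \eqref{B0} with initial value $A(0)$.

Given $t\in(0,T)$, choose $t_\eps\to t$ with $ct_\eps/\eps\in2\mathbb Z$. Then $S_\eps z(t_\eps)=z(t_\eps)$ has the law of $z(0)$, and it converges to $A(t)$ in $H^{-1}$. Hence $A(t)$ has law $\nu'$. So $\nu'$ is invariant for \eqref{B0}, and by uniqueness it does not depend on the subsequence. We conclude that $\Law z\to\nu$ weakly on $L^2$.

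The second moments are bounded, so the convergence also holds in $\cW$. Finally, $\ex\|z-a\|\le C\eps^{1/2}$ and $a=\eps\bu+\eps\sqrt\gamma\,\bp$. \qed

\end{document}
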